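\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amscd,hyperref}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cI{\mathcal I}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cU{\mathcal U}
\newcommand\fg{\mathfrak g}
\newcommand\fM{\mathfrak M}
\newcommand\Mbar{\overline{\mathcal M}}
\newcommand\wtil{\widetilde}
\newcommand\vir{\mathrm{vir}}
\newcommand\ev{\mathrm{ev}}
\newcommand\sHom{\mathcal{H}om}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Bl{Bl}
\DeclareMathOperator\GL{GL}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Blow-up formulas via two-orbit varieties]{Blow-up formulas for genus zero virtual cycles via two-orbit varieties}
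\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\wtil X$ be the blow-up of a smooth projective variety $X$ along a positive center $Z$. Lee and Yun proved that the virtual cycle of genus zero stable maps to $\wtil X$ pushes forward to that of $X$. We give a proof that uses no localization, degeneration or orbifold theory.

We show that every pair $(X,Z)$ is a transverse slice of a smooth variety on which a group acts with two orbits. On that variety the formula follows from one dimension count, and virtual pullback carries it to $X$. The same count gives the blow-up vanishing formula and lifts the generalized Gathmann formula to virtual cycles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety and $Z\subset X$ a smooth connected subvariety of codimension $r\ge2$. Write $\pi:\wtil X\to X$ for the blow-up along $Z$, $E$ for its exceptional divisor, and $\ell$ for the class of a line in a fiber of $E\to Z$. A class $\beta\in H_2(X;\Z)$ has a unique lift $\pi^!\beta$ of degree zero on $E$. The blow-up problem in genus zero Gromov--Witten theory asks when
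\begin{equation}\label{eq:numerical}
\langle\pi^*\gamma_1,\dots,\pi^*\gamma_k\rangle^{\wtil X}_{0,\pi^!\beta}
=\langle\gamma_1,\dots,\gamma_k\rangle^X_{0,\beta}
\qquad\text{for all }\gamma_i\in H^*(X).
\end{equation}

The reason to expect this is that a general curve ought to miss a subvariety of codimension at least two, and a curve missing $Z$ lifts uniquely to $\wtil X$. On $X$ itself this is not a proof, since the moduli space may have excess dimension and all of its curves may meet $Z$. We turn it into a proof by enlarging $X$.

\subsection{Previous results on the blow-up formula}
Gathmann \cite{Gat01} treated point blow-ups of convex varieties. Hu \cite{Hu00,Hu01} treated centers of dimension at most two, under additional hypotheses, by symplectic methods. Lai \cite[Theorem~1.6]{Lai09} and Manolache \cite[Proposition~5.14]{Man12} proved \eqref{eq:numerical} for virtual cycles when $X$ lies in a projective homogeneous space and $Z$ is its transverse intersection with another smooth subvariety. Lai also obtained \eqref{eq:numerical} for many centers with convex normal bundle, by degeneration.

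The center $Z$ is called \emph{positive} if $\deg f^*N_{Z/X}+r>0$ for all $f:\PP^1\to Z$. Precomposing $f$ with a cover of degree $r$ shows that this is equivalent to
\begin{equation}\label{eq:positive}
\deg f^*N_{Z/X}\ge0\qquad\text{for all }f:\PP^1\to Z.
\end{equation}
Chen and Du \cite{CD23} proved \eqref{eq:numerical} for positive centers by virtual localization. Lee and Yun \cite[Theorems~2.6 and~3.3]{LY26} proved the cycle formulas (1) and (2) below, and gave examples where they fail without positivity. They localize on the space of stable maps to $\Bl_{Z\times0}(X\times\PP^1)$, determine the virtual class and codimension of the fixed locus of each decorated graph, and remove the graphs of small codimension by contracting their free leaves. Chen, Du and Fan \cite{CDF26} proved (2) with root stacks and orbifold Gromov--Witten theory. Our account of \cite{CD23,CDF26} follows \cite{LY26}.

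\subsection{Summary of results}
Chow groups have rational coefficients. Throughout, $\Mbar_{0,k}(X,\beta)$ is nonempty. The letter $\pi$ also denotes the maps of moduli spaces given by projecting and stabilizing. For every positive center $Z$ we prove the following identities in $A_*(\Mbar_{0,k}(X,\beta))$.
\begin{enumerate}
\item $\pi_*[\Mbar_{0,k}(\wtil X,\pi^!\beta)]^{\vir}=[\Mbar_{0,k}(X,\beta)]^{\vir}$.
\smallskip
\item $\pi_*[\Mbar_{0,k}(\wtil X,\pi^!\beta+M\ell)]^{\vir}=0$ for $M>0$.
\smallskip
\item $\pi_*[\Mbar_{0,k}(\wtil X,\pi^!\beta-\ell)]^{\vir}=\rho_*\bigl(\ev_{k+1}^*[Z]\cap[\Mbar_{0,k+1}(X,\beta)]^{\vir}\bigr)$, where $\rho$ forgets the last marking.
\end{enumerate}
Formula (1), the main theorem of \cite{LY26}, is Theorem~\ref{thm:main}. Its proof is contained in Section~\ref{sec:proof}. Formulas (2) and (3) are Theorems~\ref{thm:vanishing} and~\ref{thm:gathmann}; the numerical consequence of (3) is \cite[Theorem~3.8]{LY26}. The relative and higher genus results of \cite{LY26} are not considered here.

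\medskip
\noindent\textit{Idea of the proof.}
Suppose first that $Z$ is cut out in $X\subset\PP^m$ by $r$ forms of the same degree $a$. Their graph embeds $X$ in the total space $P$ of $\cO_{\PP^m}(a)^{\oplus r}$, transversally to the zero section $Y$. A group acts on $P$ with the two orbits $Y$ and $P\setminus Y$. Its vector fields show that, under positivity, the rational curves in $P$ that meet $Y$ form a family of less than the expected dimension. So the naive argument is valid on $P$, and its conclusion pulls back to $X$.

The new point is that such a pair $(P,Y)$ exists for \emph{every} $(X,Z)$ (Proposition~\ref{prop:embedding}). One takes the graph of the differential of a resolution of $\cO_Z$ in place of the graph of the equations. After this, no fixed loci, graph sums or correction terms arise. Beyond the construction of virtual classes, the only input from the virtual theory is the functoriality of virtual pullback, which is also used in \cite{LY26}.

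Proving the formula on an ambient space and pulling it back is the strategy of \cite{Lai09,Man12}, where the ambient space is homogeneous. The resolution is Tate's \cite{Tat57}, and the local normal form in Lemma~\ref{lem:H1} is the familiar splitting of a free differential algebra into minimal and contractible parts (compare \cite{Sul77}). Schemes of differentials on a free algebra appear in the deformation theory of \cite{SS12}. The quotient $[P/G]$ plays a role like that of $[\mathbb A^1/\mathbb G_m]$ for divisors, as in \cite{AW18}; compare also the classifying stack of regular immersions in \cite[Section~5]{Tan22}. The dimension count adapts the standard one for free rational curves \cite[II.3]{Kol96}.

\section{Proof of the blow-up formula in genus zero}\label{sec:proof}

\subsection{A two-orbit variety containing $X$}
Positivity is not used in this subsection. Fix an embedding $X\subset\PP=\PP^m$ and put $n=r+2$. Given vector bundles $V_1,\dots,V_n$ on $\PP$, let
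\[
\cS^{(i)}=\Sym(V_1\oplus\dots\oplus V_i),\qquad \cS=\cS^{(n)}
\]
be the free graded-commutative $\cO_\PP$-algebras with $V_j$ in degree $j$. Subscripts denote degrees, so $\cS_0=\cO_\PP$ and $\cS_1=V_1$. The $\cO_\PP$-linear derivations of $\cS$ that lower degree by $j$ form the vector bundle
\[
D^j=\bigoplus_{i=1}^n\sHom(V_i,\cS_{i-j}).
\]

We choose bundles $V_i=\cO(-a_i)^{\oplus b_i}$ and an $\cO_X$-linear differential $\partial$ on $\cS|_X$ one degree at a time, so that
\begin{itemize}
\item $\partial$ maps $V_1|_X$ onto the ideal sheaf of $Z$ in $X$;
\item $\partial$ maps $V_{i+1}|_X$ onto the sheaf of degree $i$ cycles of $\cS^{(i)}|_X$.
\end{itemize}
By Serre's theorem, each step is possible with any sufficiently large $a_i$. Since $\cS_i=V_i\oplus\cS^{(i-1)}_i$, we can take $a_i$ so large that $\sHom(V_i,\cS_i)$ is globally generated. Then $D^0$ is globally generated.

For $x\in X$, the fibers $D^j(x)$ form a complex $D^\bullet(x)$ under the graded commutator $[\partial,-]$.

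\begin{lem}\label{lem:H1}
The dimension of $H^1(D^\bullet(x))$ is $0$ if $x\notin Z$, and $r$ if $x\in Z$.
\end{lem}

\begin{proof}
If $x\notin Z$, there is $e\in V_1(x)$ with $\partial e=1$. Every cocycle $\theta\in D^1(x)$ is then a coboundary, because $\theta=[\partial,e\theta]$.

Let $x\in Z$ and $R=\cO_{X,x}$. Let $K$ be the Koszul algebra of a regular sequence $t_1,\dots,t_r$ generating the ideal $I\subset R$ of $Z$. We claim that for $1\le i\le n$ there is an isomorphism of differential graded $R$-algebras
\begin{equation}\label{eq:normal}
\cS^{(i)}\otimes R\cong K\otimes_\C\Sym U,
\end{equation}
where $U$ is a complex of finite-dimensional vector spaces in degrees $1,\dots,i$, exact except in degree $i$.

For $i=1$, choose a basis of $V_1\otimes R$ which $\partial$ sends to $t_1,\dots,t_r,0,\dots,0$. This is possible because $R$ is local and the $t_j$ generate $I$ minimally.

Suppose \eqref{eq:normal} holds for some $i<n$. In characteristic zero $\Sym$ commutes with homology, so the degree $i$ homology of \eqref{eq:normal} is $(R/I)\otimes H_i(U)$, with $H_i(U)\subset U_i$. The free module $V_{i+1}\otimes R$ surjects onto this homology. Hence it has a basis $(v_j)$ whose images are $1\otimes u_j$, where the $u_j$ are a basis of $H_i(U)$ followed by zeros. Thus $\partial v_j=u_j+\partial w_j$ for some $w_j\in\cS^{(i)}_{i+1}\otimes R$. The elements $v_j-w_j$ freely generate $\cS^{(i+1)}\otimes R$ over $\cS^{(i)}\otimes R$. Adjoining their $\C$-span to $U$ proves \eqref{eq:normal} for $i+1$.

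Now take $i=n$ and pass to the fiber at $x$, where the $t_j$ vanish. We get $\cS(x)=\Sym W$ for the complex $W=\C^r\oplus U$, with $\C^r$ in degree $1$ and killed by $\partial$. Restricting derivations to $W$ identifies $D^\bullet(x)$ with the complex $\Hom(W,\Sym W)$, whose cohomology is $\Hom(H(W),\Sym H(W))$. Here $H(W)$ is $\C^r$ in degree $1$ and $H_n(U)$ in degree $n$. Therefore
\[
H^1(D^\bullet(x))=\Hom(\C^r,\C)\oplus\Hom\bigl(H_n(U),\Lambda^{n-1}\C^r\bigr).
\]
The second summand is zero since $n-1>r$.
\end{proof}

\begin{prop}\label{prop:embedding}
There are a smooth quasi-projective variety $P$, a smooth closed subvariety $Y\subset P$ of codimension $r$, and a closed embedding $X\subset P$ such that:
\begin{enumerate}
\item[(a)] $X$ meets $Y$ transversally, and $X\cap Y=Z$;
\item[(b)] a connected algebraic group $G$ acts on $P$ with orbits $Y$ and $P\setminus Y$;
\item[(c)] $N_{X/P}$ is globally generated.
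\end{enumerate}
\end{prop}

\begin{proof}
In the total space of $D^1$, consider the closed subschemes
\[
Q=\{\delta:\delta^2=0\},\qquad Q'=\{\delta\in Q:\delta|_{V_1}=0\}.
\]
The section $\partial$ embeds $X$ in $Q$, and $X\cap Q'=Z$ as schemes.

The automorphisms of the graded $\cO_\PP$-algebra $\cS$ form an open subset of the vector space $\bigoplus_i\Hom(V_i,\cS_i)$. So $\Aut(\cS)$ is a connected algebraic group, with Lie algebra $H^0(\PP,D^0)$. The group $\GL_{m+1}$ acts on $\PP$ and $\cO(1)$, hence on $\cS$. Thus
\[
G=\Aut(\cS)\rtimes\GL_{m+1}
\]
acts on $Q$ by conjugation, preserving $Q'$. Let $\fg$ be its Lie algebra.

For $x\in X$, let $\fg x\subset T_xQ$ be the tangent space to the orbit. It surjects onto $T_x\PP$. The kernel of $T_xQ\to T_x\PP$ is the space of cocycles in $D^1(x)$, and $\fg x$ contains the coboundaries because $D^0$ is globally generated. So $T_xQ/\fg x$ is a quotient of $H^1(D^\bullet(x))$.

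If $x\notin Z$, Lemma~\ref{lem:H1} gives $\fg x=T_xQ$. If $x\in Z$, it shows that $\fg x$ has codimension at most $r$. In this case $\fg x\subset T_xQ'$, and $T_xX\cap T_xQ'=T_xZ$ has codimension $r$ in $T_xX$. Hence $\fg x=T_xQ'$. In both cases
\begin{equation}\label{eq:span}
\fg x+T_xX=T_xQ.
\end{equation}

By \eqref{eq:span} and equivariance, the action map $\mu:G\times X\to Q$ is surjective on all tangent spaces. Its source is smooth, so $\mu$ is smooth and $Q$ is smooth along its image. (Near a point $q$ of the image, embed $Q$ in a smooth variety of dimension $\dim T_qQ$. The map from $G\times X$ to that variety is smooth and factors through $Q$, so the embedding is open near $q$.)

Let $P$ be the image of $\mu$, an irreducible open subset of $Q$, and let $Y=P\cap Q'$. Since $\mu^{-1}(Y)=G\times Z$ as schemes, $Y$ is smooth and irreducible of codimension $r$. This gives (a). Every orbit in $P$ meets $X$, so the computation of $\fg x$ shows that each orbit is open in $P\setminus Y$ or in $Y$. This gives (b). Finally, \eqref{eq:span} says that $\fg$ generates $N_{X/P}$.
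\end{proof}

\subsection{Curves meeting the closed orbit}
From now on $Z$ is positive. Fix $(P,Y,G)$ as in Proposition~\ref{prop:embedding}, and write $N=N_{Y/P}$.

\begin{lem}\label{lem:tangent}
Let $C$ be a connected nodal curve of genus zero and $f:C\to P$ a morphism. Let $C_0\subset f^{-1}(Y)$ be a closed subscheme containing every component of $C$ that maps into $Y$. Then the scheme of morphisms $C\to P$ sending $C_0$ into $Y$ has dimension at most
\[
\chi(C,f^*T_P)-\chi(C_0,f^*N)
\]
at $f$.
\end{lem}

\begin{proof}
Its tangent space at $f$ is $H^0(C,\cT)$, where
\[
0\longrightarrow\cT\longrightarrow f^*T_P\longrightarrow(f|_{C_0})^*N\longrightarrow0.
\]
The vector fields in $\fg$ are tangent to $Y$, so they define a map $\fg\otimes\cO_C\to\cT$. By Proposition~\ref{prop:embedding}(b), it is surjective at the generic point of every component of $C$. Since $H^1(C,\cO_C)=0$ and the cokernel has finite support, $H^1(C,\cT)=0$. Thus $h^0(\cT)=\chi(\cT)$.
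\end{proof}

Regard $\beta$ also as a class on $P$. Let $\cU\subset\Mbar_{0,k}(P,\beta)$ be the locus of stable maps for which $N$ has non-negative degree on every component mapped into $Y$. It is open. Indeed, its complement is constructible, and a curve in $Y$ of negative $N$-degree can only specialize to a curve in $Y$ having a component of negative $N$-degree. Since $N|_Z=N_{Z/X}$, condition \eqref{eq:positive} gives
\[
\Mbar_{0,k}(X,\beta)\subset\cU.
\]
This is the only use of positivity.

The stack $\cU$ is Deligne--Mumford and of finite type. It carries the usual virtual class \cite{BF97,Beh97}, of dimension
\[
v=\chi(C,f^*T_P)+k-3=\dim P+c_1(P)\cdot\beta+k-3.
\]
Let $\rho:\cC\to\cU$ be the universal curve, an open substack of $\Mbar_{0,k+1}(P,\beta)$. Put
\[
\cB=\ev_{k+1}^{-1}(Y)\subset\cC,\qquad B=\rho(\cB)\subset\cU.
\]
Thus $B$ is the closed locus of maps that meet $Y$.

\begin{lem}\label{lem:dimension}
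We have $\dim B\le\dim\cB\le v+1-r<v$.
\end{lem}

\begin{proof}
Consider the map from $\cB$ to the stack $\fM_{0,k+1}$ of prestable curves, which has dimension $k-2$. Its fiber over $(C,p_1,\dots,p_{k+1})$ is a scheme of morphisms $f:C\to P$. For such an $f$, let $C_0$ be the reduced union of $p_{k+1}$ and the components mapped into $Y$. There are finitely many possibilities for $C_0$.

Each connected component of $C_0$ is a point or a genus zero curve on which $N$ has non-negative degree. As $C_0\neq\emptyset$, Riemann--Roch gives $\chi(C_0,f^*N)\ge r$. By Lemma~\ref{lem:tangent}, the fiber has dimension at most $\chi(C,f^*T_P)-r$. Adding $k-2$ gives the bound.
\end{proof}

\subsection{Virtual pullback to $X$}
We recall what is needed from \cite{Man12}; see also \cite{KKP03}. Let $\iota:F\hookrightarrow F'$ be a closed embedding of Deligne--Mumford stacks with ideal $\cI$, and let $\cN^\vee\to\cI/\cI^2$ be a surjection from a vector bundle on $F$. For each $T\to F'$, specializing to the normal cone and intersecting with the zero section of $\cN$ defines $\iota^!:A_*(T)\to A_*(F\times_{F'}T)$. These maps have two properties.
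\begin{itemize}
\item[(V1)] They commute with proper pushforward, flat pullback and refined Gysin maps \cite[Theorems~4.1 and~4.3]{Man12}.
\item[(V2)] Suppose $F$ and $F'$ have perfect obstruction theories $\mathbb E$ and $\mathbb E'$ over the same smooth Artin stack of pure dimension, and there is a distinguished triangle $\iota^*\mathbb E'\to\mathbb E\to\cN^\vee[1]$ mapping to the triangle of cotangent complexes. Then $\iota^![F']^{\vir}=[F]^{\vir}$ \cite[Corollary~4.9]{Man12}.
\end{itemize}

Let $\pi:\wtil P\to P$ be the blow-up along $Y$, with exceptional divisor $E_P$. By transversality,
\[
\wtil X=X\times_P\wtil P,\qquad E=E_P|_{\wtil X},\qquad N_{\wtil X/\wtil P}=\pi^*N_{X/P}.
\]
For $M\in\Z$, let $\wtil\cU_M$ be the stack of stable maps to $\wtil P$ that have degree $-M$ on $E_P$ and whose stabilized projection lies in $\cU$. The map $\pi:\wtil\cU_M\to\cU$ is proper: it is the restriction over $\cU$ of a map between stacks of stable maps of fixed degrees to projective compactifications of $\wtil P$ and $P$. Since $K_{\wtil P}=\pi^*K_P+(r-1)E_P$, the virtual dimension of $\wtil\cU_M$ is $v+(r-1)M$.

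\begin{lem}\label{lem:pullback}
The embedding $\iota:\Mbar_{0,k}(X,\beta)\hookrightarrow\cU$ has a virtual pullback such that, for every $M\in\Z$,
\[
\iota^![\cU]^{\vir}=[\Mbar_{0,k}(X,\beta)]^{\vir},\qquad
\iota^!\pi_*[\wtil\cU_M]^{\vir}=\pi_*[\Mbar_{0,k}(\wtil X,\pi^!\beta+M\ell)]^{\vir}.
\]
\end{lem}

\begin{proof}
Write $\rho$ and $f$ for the universal curve and map over $\Mbar_{0,k}(X,\beta)$. By Proposition~\ref{prop:embedding}(c), $R^1\rho_*f^*N_{X/P}=0$. So $\cN=\rho_*f^*N_{X/P}$ is a vector bundle, compatible with base change. The normal sequence of $X\subset P$ gives a triangle
\[
(R\rho_*f^*T_P)^\vee\longrightarrow(R\rho_*f^*T_X)^\vee\longrightarrow\cN^\vee[1].
\]
The first two terms are the standard obstruction theories over $\fM_{0,k}$. By functoriality of the cotangent complex, this triangle maps to the triangle of cotangent complexes of $\iota$. The resulting map $\cN^\vee\to\cI/\cI^2$ is surjective by the four lemma. It is adjoint to the map $f^*N_{X/P}^\vee\to\rho^*(\cI/\cI^2)$ that pulls back the equations of $X$. Now (V2) gives the first identity.

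Next consider the square
\[
\begin{CD}
\Mbar_{0,k}(\wtil X,\pi^!\beta+M\ell)@>{\wtil\iota}>>\wtil\cU_M\\
@V{\pi}VV @VV{\pi}V\\
\Mbar_{0,k}(X,\beta)@>{\iota}>>\cU.
\end{CD}
\]
For a family of stable maps $\wtil f$ to $\wtil P$ with stabilized projection $f$, we have $\pi\circ\wtil f=f\circ c$, where the contraction $c$ satisfies $c_*\cO=\cO$. Hence $\wtil f$ factors through $\wtil X$ if and only if $f$ factors through $X$. Also, $\pi^!\beta+M\ell$ is the only lift of $\beta$ of degree $-M$ on $E$. So the square is cartesian.

The bundle $N_{\wtil X/\wtil P}$ is globally generated, so the first paragraph applies to $\wtil\iota$ as well. The equations of $\wtil X$ in $\wtil P$ are the pullbacks of those of $X$ in $P$. Since $c_*\cO=\cO$, the bundle and the surjection obtained for $\wtil\iota$ are therefore the pullbacks of those for $\iota$. Thus
\[
\iota^![\wtil\cU_M]^{\vir}=\wtil\iota^{\,!}[\wtil\cU_M]^{\vir}=[\Mbar_{0,k}(\wtil X,\pi^!\beta+M\ell)]^{\vir},
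\]
and (V1) gives the second identity.
\end{proof}

\begin{thm}\label{thm:main}
If $Z$ is positive, then
\[
\pi_*[\Mbar_{0,k}(\wtil X,\pi^!\beta)]^{\vir}=[\Mbar_{0,k}(X,\beta)]^{\vir}
\]
in $A_*(\Mbar_{0,k}(X,\beta))$. In particular, \eqref{eq:numerical} holds.
\end{thm}

\begin{proof}
Over $\cU\setminus B$, both $\wtil\cU_0$ and $\cU$ parametrize the same stable maps to $\wtil P\setminus E_P=P\setminus Y$, with the same obstruction theory. So the class
\[
\pi_*[\wtil\cU_0]^{\vir}-[\cU]^{\vir}\in A_v(\cU)
\]
vanishes on $\cU\setminus B$. By excision it comes from $A_v(B)$, which is zero by Lemma~\ref{lem:dimension}. Apply $\iota^!$ and use Lemma~\ref{lem:pullback}. The projection formula then gives \eqref{eq:numerical}.
\end{proof}

\section{Variants of the blow-up formula in genus zero}

We keep the notation of Section~\ref{sec:proof} and vary $M$.

\subsection{Blow-up vanishing formula}

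\begin{thm}\label{thm:vanishing}
If $Z$ is positive and $M>0$, then
\[
\pi_*[\Mbar_{0,k}(\wtil X,\pi^!\beta+M\ell)]^{\vir}=0.
\]
\end{thm}

\begin{proof}
A curve of nonzero degree on $E_P$ meets $E_P$, so $\pi(\wtil\cU_M)\subset B$. The class $\pi_*[\wtil\cU_M]^{\vir}$ has dimension $v+(r-1)M>\dim B$, so it is zero. Apply Lemma~\ref{lem:pullback}.
\end{proof}

\subsection{Gathmann's formula for virtual cycles}
For $M=-1$, the virtual dimension of $\wtil\cU_M$ equals the bound in Lemma~\ref{lem:dimension}. The pushforward is then determined at the general points of $B$.

\begin{thm}\label{thm:gathmann}
If $Z$ is positive, then
\[
\pi_*[\Mbar_{0,k}(\wtil X,\pi^!\beta-\ell)]^{\vir}
=\rho_*\bigl(\ev_{k+1}^*[Z]\cap[\Mbar_{0,k+1}(X,\beta)]^{\vir}\bigr).
\]
In particular,
$\langle\pi^*\gamma_1,\dots,\pi^*\gamma_k\rangle^{\wtil X}_{0,\pi^!\beta-\ell}=\langle\gamma_1,\dots,\gamma_k,[Z]\rangle^X_{0,\beta}$.
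\end{thm}

\begin{proof}
Put $w=v+1-r$. We have $[Y]|_X=[Z]$, and $\rho^*$ takes the virtual class of $\Mbar_{0,k}(X,\beta)$ to that of $\Mbar_{0,k+1}(X,\beta)$ \cite{Beh97}. By Lemma~\ref{lem:pullback} and (V1), it therefore suffices to prove
\begin{equation}\label{eq:gathmannP}
\pi_*[\wtil\cU_{-1}]^{\vir}=\rho_*\bigl(\ev_{k+1}^*[Y]\cap\rho^*[\cU]^{\vir}\bigr)\quad\text{in }A_w(\cU).
\end{equation}

Let $B^\circ\subset B$ be the open locus where $C$ is smooth and the scheme $f^{-1}(Y)$ is one reduced unmarked point. Its complement $B'$ is covered by three loci, each of dimension less than $w$.
\begin{itemize}
\item The curve $C$ is singular, or $f^{-1}(Y)$ contains a marking. Such maps come from the part of $\cB$ over the boundary divisor of $\fM_{0,k+1}$, so the count in Lemma~\ref{lem:dimension} drops by one.
\item The curve $C$ is smooth and maps into $Y$. Over such maps, $\cB\to B$ has one-dimensional fibers.
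\item The curve $C$ is smooth, and $f^{-1}(Y)$ is finite and contains a subscheme $C_0$ of length two. Here $C_0$ moves in two parameters and $\chi(C_0,f^*N)=2r$. Lemma~\ref{lem:tangent} bounds the dimension by $v+2-2r<w$.
\end{itemize}
By excision we may check \eqref{eq:gathmannP} on $\cU\setminus B'$. There both sides are supported on $B^\circ$.

Let $f\in B^\circ$. Since $f^{-1}(Y)$ is one reduced point, $f$ is birational onto its image and has no nontrivial automorphisms. The bundle $f^*T_P$ on $C\cong\PP^1$ is generically generated by $\fg$, so it is a sum of line bundles of non-negative degree. Hence $\cU$ is smooth of dimension $v$ at $f$, and $\ev_{k+1}$ is smooth along $C$. Over $B^\circ$, the stack $\cB$ is thus smooth of dimension $w$ and maps bijectively to $B^\circ$. So the right side of \eqref{eq:gathmannP} is the reduced cycle $[B^\circ]$.

The proper transform $\wtil f$ of $f$ has degree one on $E_P$. It is the only point of $\wtil\cU_{-1}$ over $f$, since a nonconstant component in a fiber of $\pi$ would lower this degree. The group $G$ acts on $\wtil P$ and $\wtil f$ meets its open orbit, so $H^1(C,\wtil f^*T_{\wtil P})=0$. Over $B^\circ$, the stack $\wtil\cU_{-1}$ is thus unobstructed of dimension $w$ and maps bijectively to $B^\circ$. So the left side is also $[B^\circ]$.
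\end{proof}

\begin{thebibliography}{CDF26}

\bibitem[AW18]{AW18} D.~Abramovich and J.~Wise, \emph{Birational invariance in logarithmic Gromov--Witten theory}, Compos. Math. \textbf{154} (2018), 595--620.

\bibitem[Beh97]{Beh97} K.~Behrend, \emph{Gromov--Witten invariants in algebraic geometry}, Invent. Math. \textbf{127} (1997), 601--617.

\bibitem[BF97]{BF97} K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997), 45--88.

\bibitem[CD23]{CD23} Chen and Du (2023), Theorem~1.3, as cited in \cite[Section~1.1]{LY26}.

\bibitem[CDF26]{CDF26} Chen, Du and Fan (2026), Theorem~1.1, as cited in \cite[Section~1.1 and Remark~3.4]{LY26}.

\bibitem[Gat01]{Gat01} A.~Gathmann, \emph{Gromov--Witten invariants of blow-ups}, J. Algebraic Geom. \textbf{10} (2001), 399--432.

\bibitem[Hu00]{Hu00} J.~Hu, \emph{Gromov--Witten invariants of blow-ups along points and curves}, Math. Z. \textbf{233} (2000), 709--739.

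\bibitem[Hu01]{Hu01} J.~Hu, \emph{Gromov--Witten invariants of blow-ups along surfaces}, Compositio Math. \textbf{125} (2001), 345--352.

\bibitem[KKP03]{KKP03} B.~Kim, A.~Kresch and T.~Pantev, \emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra \textbf{179} (2003), 127--136.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Lai09]{Lai09} H.-H.~Lai, \emph{Gromov--Witten invariants of blow-ups along submanifolds with convex normal bundles}, Geom. Topol. \textbf{13} (2009), 1--48.

\bibitem[LY26]{LY26} S.~Lee and S.~Yun, \emph{Blow-up formulas of Gromov--Witten invariants and virtual cycles under positivity conditions}, arXiv:2609.14553.

\bibitem[Man12]{Man12} C.~Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. \textbf{21} (2012), 201--245.

\bibitem[SS12]{SS12} M.~Schlessinger and J.~Stasheff, \emph{Deformation theory and rational homotopy type}, arXiv:1211.1647.

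\bibitem[Sul77]{Sul77} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES \textbf{47} (1977), 269--331.

\bibitem[Tan22]{Tan22} L.~Tang, \emph{Syntomic cycle classes and prismatic Poincar\'e duality}, arXiv:2210.14279.

\bibitem[Tat57]{Tat57} J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.

\end{thebibliography}

\end{document}
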